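\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[A classification of curvature-adapted hypersurfaces]
{A classification of curvature-adapted hypersurfaces of quaternionic and octonionic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected hypersurface of a projective or hyperbolic space over the quaternions or the octonions, and suppose that its shape operator commutes with its normal Jacobi operator. We determine $M$, assuming neither completeness nor constant principal curvatures. In the Cayley projective plane, $M$ is an open part of a geodesic sphere or of a tube around $\HH P^2$. In $\HH H^n$ and in the Cayley hyperbolic plane, either $M$ is an open part of a homogeneous tube or, locally on an open dense set, it envelops a family of horospheres whose centers form a horizontal submanifold of the sphere at infinity. These envelopes include complete embedded hypersurfaces with non-constant principal curvatures. This answers the question left open by Berndt's classification of 1991. As an application, we show that $M$ is an open part of a homogeneous hypersurface as soon as its mean curvature, or one of its higher order mean curvatures, is constant.
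\end{abstract}

\maketitle

\section{Introduction}
Let $\K$ be the algebra $\HH$ of quaternions or the algebra $\OO$ of octonions. Let $\bar M$ be the projective space $\K P^n$ or the hyperbolic space $\K H^n$, where $n\geq2$, and $n=2$ if $\K=\OO$. We put $\epsilon=1$ in the projective case and $\epsilon=-1$ in the hyperbolic case, and we scale the metric so that the sectional curvatures fill the interval between $\epsilon$ and $4\epsilon$.

Throughout, $M$ is a connected immersed hypersurface of $\bar M$ with unit normal field $\nu$ and shape operator $A=-\bar\nabla\nu$. Its $j$-th mean curvature $H_j$ is the normalized $j$-th elementary symmetric function of the principal curvatures. The normal Jacobi operator $R_\nu=\bar R(\cdot,\nu)\nu$ has the eigenvalues $4\epsilon$ and $\epsilon$ on $TM$. We write
\[
TM=\cJ\oplus\cH
\]
for the corresponding splitting. The ranks of $\cJ$ and $\cH$ are
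\[
q=\dim_\R\K-1\in\{3,7\}\quad\hbox{and}\quad p=(q+1)(n-1).
\]
The hypersurface is \emph{curvature-adapted} if $A$ commutes with $R_\nu$, that is, if $A\cJ\subset\cJ$. Every hypersurface of a real space form satisfies this commutation relation, and in a non-flat complex space form it defines the Hopf hypersurfaces.

\subsection{Examples: Standard tubes and envelopes of horospheres}
Two constructions will appear in the classification. The first is classical.

\begin{example}
\label{tubes}
Let $L$ be one of the totally geodesic submanifolds
\[
\K P^k\subset\K P^n\quad(0\leq k\leq n-1),\qquad \C P^n\subset\HH P^n,\qquad \HH P^2\subset\OO P^2,
\]
or one of their hyperbolic counterparts. Each $L$ is a component of the fixed point set of an involutive isometry, so $R_\xi$ preserves $TL$ for every normal vector $\xi$. The Jacobi equation along the normal geodesics therefore decouples, and the tubes around $L$ are curvature-adapted. We call them \emph{standard tubes}. They are homogeneous (see \cite{DA,Iw,BB}), and for $k=0$ they are the geodesic spheres.
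\end{example}

\begin{example}
\label{envelopes}
We use the half-space model of $\K H^n$; see \cite{CDKR}, where the variable in $\fv$ is twice ours and the metric is four times ours. Let $\fv=\K^{n-1}$, $\fz=\mathrm{Im}\,\K$ and $J_zv=zv$. Define $[\ ,\ ]:\fv\times\fv\to\fz$ by $\g{[v,w]}{z}=\g{J_zv}{w}$. Let $N=\fv\times\fz$ with the product
\[
(v,z)(w,u)=(v+w,\,z+u+2[v,w]).
\]
Then $\K H^n$ is $N\times(0,\infty)$ with the metric
\begin{equation}
\label{metric}
\frac{|dv|^2}{a}+\frac{|dz-2[v,dv]|^2}{4a^2}+\frac{da^2}{4a^2},
\end{equation}
and its sphere at infinity is $N\cup\{\infty\}$. The left translations of $N$ are isometries. So is the inversion
\[
\sigma(v,z,a)=\frac{1}{\Phi}\big((J_z-c)v,\,-z,\,a\big),\qquad c=a+|v|^2,\quad \Phi=c^2+|z|^2,
\]
which interchanges $\infty$ and the identity of $N$. For $y\in N$ and $x\in\K H^n$ we write
\begin{equation}
\label{hat}
(\hat v,\hat z,\hat a)=\sigma(y^{-1}x),\qquad b(x,y)=-\tfrac12\log\hat a .
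\end{equation}
Thus $b(\cdot,y)$ is a Busemann function with center $y$. For fixed $y$, the triple $(\hat v,\hat z,\hat a)$ is a global coordinate system in which the metric again has the form \eqref{metric}.

A submanifold $\Sigma$ of $N=\{(w,u)\}$ is \emph{horizontal} if $du=2[w,dw]$ on $\Sigma$. The map $w$ then immerses $\Sigma$ into the Euclidean space $\fv$. We give $\Sigma$ the induced metric, regard its tangent spaces $T$ as subspaces of $\fv$, and denote its second fundamental form in $\fv$ by $\II$. Differentiating the horizontality condition gives $[T,T]=0$, and hence $\dim\Sigma\leq n-1$. Every curve in $\fv$ has a horizontal lift.

Given a smooth function $\rho$ on $\Sigma$, the \emph{envelope} of the horospheres $b(\cdot,y)=\rho(y)$ is
\[
\cE(\Sigma,\rho)=\{(x,y)\in\K H^n\times\Sigma:\ b(x,\cdot)|_\Sigma-\rho\ \hbox{ and its differential vanish at } y\}.
\]
A point $(x,y)$ of the envelope is \emph{regular} if the Hessian $Q$ of $b(x,\cdot)|_\Sigma-\rho$ at $y$ is nondegenerate. By Proposition~\ref{propenv} below, the regular part is never empty, and $(x,y)\mapsto x$ immerses it as a curvature-adapted hypersurface. When $\Sigma$ is a point we get a horosphere.
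\end{example}

\subsection{The classification problem}
Curvature-adapted hypersurfaces go back to D'Atri \cite{DA}, and they were studied in general by Berndt and Vanhecke \cite{BV}. In 1991 Berndt \cite{B} proved that in $\HH P^n$ they are open parts of standard tubes. In $\HH H^n$ he obtained the standard tubes and the horospheres, but only under the assumption that the principal curvatures are constant. To our knowledge it has remained open whether this assumption can be dropped; see \cite[Chapter 9]{CR} for an account of the subject.

For the two Cayley planes, Murphy \cite{M} obtained classification results under additional hypotheses. The recent classification of the polar foliations of $\OO P^2$ by Dom\'{\i}nguez-V\'azquez, Mendes and Radeschi \cite{DMR} covers isoparametric families, but a curvature-adapted hypersurface is not known in advance to be isoparametric. Our main result requires no additional hypothesis in any of these spaces.

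\begin{theorem}
\label{main}
Let $M$ be a connected curvature-adapted hypersurface of $\bar M$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is an open part of a standard tube.
\item[(b)] $\bar M=\K H^n$ and, after changing the sign of $\nu$ if necessary, $A=2I$ on $\cJ$. Every point of an open dense subset of $M$ has a neighborhood congruent to an open set of regular points of an envelope $\cE(\Sigma,\rho)$, with $\Sigma$ horizontal.
\end{enumerate}
Conversely, the standard tubes and the regular parts of all these envelopes are curvature-adapted.
\end{theorem}

In particular, a curvature-adapted hypersurface of $\OO P^2$ is an open part of a geodesic sphere or of a tube around $\HH P^2$. On the other hand, Berndt's assumption cannot be dropped. For every $n\geq2$, the space $\HH H^n$ contains complete embedded curvature-adapted hypersurfaces with non-constant principal curvatures, and so does $\OO H^2$ (Example~\ref{complete}).

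As an application we show that Berndt's assumption can be replaced by the constancy of a single function $H_j$, for instance the mean curvature (Theorem~\ref{cmc}). We also classify the curvature-adapted submanifolds of higher codimension (Corollary~\ref{codim}).

Our strategy for Theorem~\ref{cmc} comes from Al\'{\i}as, Brasil and Perdomo \cite{ABP}. They consider hypersurfaces of spheres on which a component of the position vector is proportional to the same component of the normal. This relation singles out a principal direction with known curvature, whose integral curves are circles. They rebuild the hypersurface from these circles and find that the other principal curvatures are rational functions along them. Constant mean curvature then becomes an identity between rational functions, which forces rigidity. In case (b) above, the relation is $\nu=-\bar\nabla b(\cdot,y)$, which holds along submanifolds containing the directions of $\cJ$, and the circles become horocycles.

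For $\K=\HH$, the identity \eqref{key} below is due to Berndt \cite{B}, and we claim no novelty for Steps 1--4 of our proof in that case. Envelopes of horospheres in real hyperbolic space were studied by Epstein \cite{E}. Contact curves at infinity were used by Ivey and Ryan \cite{IR} to construct Hopf hypersurfaces in $\C H^2$, including those with the borderline value of the Hopf curvature.

\section{Preliminaries and auxiliary results}
In this section $X,Y$ denote vectors in $\cH$, and $Z,Z'$ denote vectors in $\cJ$. With our conventions, the Codazzi equation is
\[
\g{(\nabla_{U_1}A)U_2-(\nabla_{U_2}A)U_1}{U_3}=-\g{\bar R(U_1,U_2)\nu}{U_3}.
\]
We first record the components of $\bar R$ that occur in it.

\begin{lemma}
\label{curv}
For each unit vector $\nu$ there are skew-symmetric endomorphisms $\phi_Z$ of $\cH$, linear in $Z\in\cJ$, such that
\[
\g{\bar R(X,Y)\nu}{Z}=-2\epsilon\g{\phi_ZX}{Y},\qquad
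\g{\bar R(Z,X)\nu}{Y}=\epsilon\g{\phi_ZX}{Y}.
\]
If $U_1,U_2,U_3\in\cJ\cup\cH$, then $\g{\bar R(U_1,U_2)\nu}{U_3}=0$ unless exactly one of them lies in $\cJ$. If $Z_1,\ldots,Z_q$ is an orthonormal basis of $\cJ$ and $\phi_i=\phi_{Z_i}$, then
\begin{equation}
\label{clifford}
\phi_i\phi_j+\phi_j\phi_i=-2\delta_{ij}I,\qquad \phi_1\phi_2\cdots\phi_q=\pm I.
\end{equation}
\end{lemma}
\begin{proof}
The isometry group is transitive on unit vectors, and $\K P^n$ and $\K H^n$ have opposite curvature tensors. So it is enough to consider the horosphere $a=1$ in \eqref{metric}, with $\nu=2\partial_a$.

Left-invariant fields identify $\cH$ with $\fv$ and $\cJ$ with $\fz$, the latter by $z\mapsto2\partial_z$. The shape operator is $I$ on $\cH$ and $2I$ on $\cJ$. The Levi-Civita connection is
\[
\nabla_XY=[X,Y]\in\fz,\qquad \nabla_XZ=\nabla_ZX=-J_ZX,\qquad \nabla_ZZ'=0.
\]
Hence $(\nabla_XA)Y=-[X,Y]$, $(\nabla_XA)Z=-J_ZX$ and $\nabla_ZA=0$. The Codazzi equation now gives the stated components, with $\phi_Z=J_Z$. The relations \eqref{clifford} hold for the left multiplications by imaginary units of $\HH$ and of $\OO$.
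\end{proof}

For $\K=\HH$ and $J$ in the quaternionic structure, $\phi_{J\nu}$ is the restriction of $J$ to $\cH$. For $\K=\OO$, the $\phi_Z$ act irreducibly on $\cH$, and $\R\nu\oplus\cJ$ and $\cH$ are tangent to octonionic lines.

When $M$ is curvature-adapted we write $B=A|_\cJ$ and $D=A|_\cH$.

\begin{proposition}
\label{codazzi}
Let $M$ be curvature-adapted.
\begin{enumerate}
\item[(i)] If $BZ=\alpha Z$ at a point, then
\begin{equation}
\label{key}
2D\phi_ZD-\alpha(D\phi_Z+\phi_ZD)=2\epsilon\phi_Z .
\end{equation}
\item[(ii)] The coefficients of the characteristic polynomial of $B$ are constant in the directions of $\cH$.
\item[(iii)] If a function $g$ is constant in the directions of $\cH$ and $Z=\nabla g$, then $D\phi_Z+\phi_ZD=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be a section of $\cJ$. Differentiate $\bar R(Z,\nu)\nu=4\epsilon Z$ in a direction $U$ and take the inner product with $X$. Since $\bar R$ is parallel,
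\[
3\epsilon\g{\nabla_UZ}{X}=-\g{\bar R(Z,AU)\nu+\bar R(Z,\nu)AU}{X}.
\]
By Lemma~\ref{curv}, this means that
\begin{equation}
\label{dJ}
\g{\nabla_YZ}{X}=-\g{\phi_ZDY}{X},\qquad \g{\nabla_{Z'}Z}{X}=0.
\end{equation}
Applying the first formula to $Z$ and to $BZ$, we get
\[
\g{(\nabla_XA)Z}{Y}=\g{(D\phi_ZD-\phi_{BZ}D)X}{Y}.
\]
The Codazzi equation says that antisymmetrizing the left-hand side in $X$ and $Y$ gives $2\epsilon\g{\phi_ZX}{Y}$. This proves (i).

The Codazzi equation and the second formula in \eqref{dJ} give
\[
\g{(\nabla_XA)Z}{Z'}=\g{(\nabla_ZA)Z'}{X}=0.
\]
So $B$ is parallel along $\cH$ for the connection induced on $\cJ$, and (ii) follows.

In (iii), $Z$ is a section of $\cJ$. For sections $X,Y$ of $\cH$, formula \eqref{dJ} gives
\[
0=XYg-YXg=\g{\nabla_XY-\nabla_YX}{Z}=\g{(\phi_ZD+D\phi_Z)X}{Y}.\qedhere
\]
\end{proof}

In the rest of this section $\bar M=\K H^n$. We need the first two derivatives of the Busemann function with respect to its center.

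\begin{lemma}
\label{busemann}
Let $y(s)=(w(s),u(s))$ be a horizontal curve with $y(0)=y$, $w'(0)=e$ and $w''(0)=e'$. In the notation \eqref{hat}, the derivatives of $b(x,y(s))$ at $s=0$ are
\begin{align*}
b'&=2\g{\hat v}{e},\\
b''&=2(\hat a+|\hat v|^2)|e|^2+4|[e,\hat v]|^2-4\g{\hat v}{e}^2+2\g{\hat v}{e'}.
\end{align*}
\end{lemma}
\begin{proof}
After a left translation, $y$ is the identity. Horizontality then gives $u'(0)=u''(0)=0$. For $x=(v,z,a)$ we have
\begin{equation}
\label{Phi}
a\,e^{2b(x,y(s))}=\Phi(s)=(a+|v-w|^2)^2+|z-u-2[w,v]|^2 .
\end{equation}
With $c=a+|v|^2$ and $\Phi=\Phi(0)$, we find
\begin{align*}
\Phi'(0)&=4\g{(J_z-c)v}{e}=4\Phi\g{\hat v}{e},\\
\Phi''(0)&=4c|e|^2+8\big(\g{v}{e}^2+|[e,v]|^2\big)+4\Phi\g{\hat v}{e'}.
\end{align*}
Moreover, $|\hat v|^2=|v|^2/\Phi$ and $\hat a+|\hat v|^2=c/\Phi$.

The quantity $\g{v}{e}^2+|[e,v]|^2$ is $|v|^2$ times the squared length of the projection of $e$ onto $\R v\oplus J_\fz v$. This subspace is the same for $v$ and for $\hat v$. Indeed, for $\K=\HH$ this follows from associativity, and for $\K=\OO$ the subspace is all of $\fv$ when $v\neq0$. Therefore
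\[
\g{v}{e}^2+|[e,v]|^2=\Phi\big(\g{\hat v}{e}^2+|[e,\hat v]|^2\big).
\]
It remains to substitute into $b'=\Phi'/2\Phi$ and $b''=\Phi''/2\Phi-\Phi'^2/2\Phi^2$.
\end{proof}

Fix $x$. The map $y\mapsto\bar\nabla_xb(x,y)$ is the restriction to $N$ of the usual diffeomorphism between the sphere at infinity and the unit sphere at $x$. Put $\nu=-\bar\nabla_xb(x,y)$. The differential of this map is an isomorphism $\theta:T_yN\to\nu^\perp=\cJ\oplus\cH$. By Lemma~\ref{busemann}, $\theta e=2\bar\nabla\g{\hat v}{e}$ for horizontal vectors $e$. In view of \eqref{metric},
\begin{equation}
\label{theta}
\theta\hbox{ maps the horizontal space onto }\cH,\quad\hbox{and}\quad|\theta e|^2=4\hat a|e|^2 .
\end{equation}
On $\nu^\perp$, the Hessian of $b(\cdot,y)$ is the operator $A_0$ equal to $2I$ on $\cJ$ and to $I$ on $\cH$.

For any hypersurface $M$, let $G(x)$ be the endpoint at infinity of the ray issuing from $x$ with velocity $\nu(x)$. Where $G\neq\infty$ we have $\nu(x)=-\bar\nabla_xb(x,G(x))$. Differentiating this relation, we obtain
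\begin{equation}
\label{gauss}
A=A_0+\theta\circ dG .
\end{equation}

\begin{proposition}
\label{propenv}
Let $\Sigma$ be a horizontal submanifold of dimension $k$, let $\rho$ be a smooth function on $\Sigma$, and let $y\in\Sigma$. The points $(x,y)$ of $\cE(\Sigma,\rho)$ are given by
\begin{equation}
\label{fiber}
\hat a=e^{-2\rho(y)},\qquad \hat v\in\tfrac12\nabla\rho(y)+(T_y\Sigma)^\perp,\qquad \hat z\in\fz .
\end{equation}
At such a point,
\begin{equation}
\label{Q}
\begin{split}
Q(e,e)={}&2(\hat a+|\hat v|^2)|e|^2+4|[e,\hat v]|^2\\
&+2\g{\hat v}{\II(e,e)}-d\rho(e)^2-\nabla^2\rho(e,e).
\end{split}
\end{equation}
The regular part of $\cE(\Sigma,\rho)$ is non-empty and is immersed as a curvature-adapted hypersurface. It has $B=2I$, and the eigenvalues of $D$ are $1$, with multiplicity $p-k$, and
\begin{equation}
\label{pc}
1-\frac{4\hat a}{\mu_1},\ \ldots,\ 1-\frac{4\hat a}{\mu_k},
\end{equation}
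where $\mu_1,\ldots,\mu_k$ are the eigenvalues of $Q$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{busemann} to the geodesics of $\Sigma$, for which $e'=\II(e,e)$. This gives \eqref{fiber} and \eqref{Q}. Since $k<p$, the vector $\hat v$ can be taken arbitrarily large, and then $Q$ is positive definite. So regular points exist.

Near a regular point, the implicit function theorem gives a unique critical point $y(x)$ of $b(x,\cdot)|_\Sigma-\rho$, depending smoothly on $x$. The critical value $t(x)$ satisfies $\bar\nabla t=\bar\nabla_xb(x,y(x))$, which is a unit vector. Hence the envelope is locally the hypersurface $t=0$. For the normal $\nu=-\bar\nabla t$ we have $G(x)=y(x)$.

Differentiating the equation for $y(x)$ in a tangent direction $U$ gives
\begin{equation}
\label{dG}
Q(dG(U),e)=-\g{\theta e}{U}\qquad\hbox{for all } e\in T_y\Sigma .
\end{equation}
Let $\theta_\Sigma$ be the restriction of $\theta$ to $T_y\Sigma$. By \eqref{gauss} and \eqref{dG},
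\[
A=A_0-\theta_\Sigma Q^{-1}\theta_\Sigma^*.
\]
The remaining assertions now follow from \eqref{theta}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The converse statement is contained in Example~\ref{tubes} and Proposition~\ref{propenv}. So let $M$ be connected and curvature-adapted. Put $\kappa=1$ if $\epsilon=-1$ and $\kappa=\sqrt{-1}$ if $\epsilon=1$.

At a given point, choose an orthonormal basis $Z_1,\ldots,Z_q$ of $\cJ$ with $BZ_i=\alpha_iZ_i$. Since $\kappa^2=-\epsilon$, the identity \eqref{key} is equivalent to
\begin{equation}
\label{key2}
(\alpha_i-2\kappa)(D+\kappa)\phi_i(D+\kappa)=(\alpha_i+2\kappa)(D-\kappa)\phi_i(D-\kappa).
\end{equation}
We call a point \emph{ordinary} if neither $\kappa$ nor $-\kappa$ is an eigenvalue of $D$ there. The ordinary points form an open set $M_0$, and $M_0=M$ if $\epsilon=1$.

\medskip
\noindent{\bf Step 1: The principal curvatures at an ordinary point.}
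Here $D\pm\kappa$ are invertible, so \eqref{key2} forces $\alpha_i\neq\pm2\kappa$. Define
\[
W=(D+\kappa)(D-\kappa)^{-1},\qquad \tau_i=\frac{\alpha_i+2\kappa}{\alpha_i-2\kappa}.
\]
Then \eqref{key2} becomes
\begin{equation}
\label{conj}
\phi_iW\phi_i^{-1}=\tau_iW^{-1}.
\end{equation}
Conjugation by $\phi_i\phi_j$ therefore multiplies $W$ by $\tau_j/\tau_i$. For $i\neq j$ we have $\phi_i\phi_j=-\phi_j\phi_i$. Hence $\tau_j/\tau_i=\tau_i/\tau_j$, that is, $\tau_i=\pm\tau_j$.

Since $q$ is odd, there is a unique number $\tau$ such that an odd number of the $\tau_i$ equal $\tau$ and the others, an even number $m$, equal $-\tau$. Conjugation by $\phi_1\cdots\phi_q$ sends $W$ to
\[
\frac{\tau_1\tau_3\cdots\tau_q}{\tau_2\tau_4\cdots\tau_{q-1}}\,W^{-1}=\tau W^{-1}.
\]
But $\phi_1\cdots\phi_q=\pm I$ by \eqref{clifford}. We conclude that
\begin{equation}
\label{W2}
W^2=\tau I .
\end{equation}

Note that $\tau\neq1$, because $\tau$ is one of the $\tau_i$. If $\epsilon=1$, then $|\tau|=1$, and we write $\tau=e^{4r\sqrt{-1}}$ with $0<r<\pi/2$. If $\epsilon=-1$, then $W$ is real and symmetric, so $\tau>0$. Changing the sign of $\nu$ inverts $\tau$, so we may write $\tau=e^{4r}$ with $r>0$. The principal curvatures then lie among the following values.
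\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\hbox{on }\cH} & \multicolumn{2}{c}{\hbox{on }\cJ}\\ \hline
\epsilon=1 & \cot r & -\tan r & 2\cot2r & -2\tan2r\\
\epsilon=-1 & \coth r & \tanh r & 2\coth2r & 2\tanh2r
\end{array}
\]
Let $E\subset\cH$ and $\cJ'\subset\cJ$ be the eigenspaces for the second and the fourth column. Then $\dim\cJ'=m$. By \eqref{conj} and \eqref{W2}, $\phi_i$ commutes with $W$ if $\tau_i=\tau$ and anticommutes with it if $\tau_i=-\tau$. So $\phi_i$ preserves $E$ when $Z_i\perp\cJ'$, and it interchanges $E$ with its orthogonal complement in $\cH$ when $Z_i\in\cJ'$.

\medskip
\noindent{\bf Step 2: The function $\tau$ is locally constant on $M_0$.}
Let $C=(B+2\kappa)(B-2\kappa)^{-1}$. Then $\det C=\tau^q$ and $\mathrm{tr}\,C^2=q\tau^2$, so
\[
\tau=\det C\cdot\big(\tfrac1q\,\mathrm{tr}\,C^2\big)^{-(q-1)/2}.
\]
Thus $\tau$ is smooth. By Proposition~\ref{codazzi}(ii), it is constant in the directions of $\cH$.

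Suppose that the real or the imaginary part of $\tau$ has a non-zero gradient $Z$ at some point. By Proposition~\ref{codazzi}(iii), the invertible map $\phi_Z$ conjugates $D$ to $-D$, and hence $W$ to $W^{-1}$. Then \eqref{W2} gives $\tau=\pm1$. So $\tau$ is locally constant on the open set where $d\tau\neq0$, and this set must be empty.

It follows that the principal curvatures are constant on each component of $M_0$. The eigenvalues of $D$ on such a component stay away from $\pm\kappa$, so the component is closed in $M$. Since $M$ is connected, either $M_0=M$ or $M_0=\emptyset$.

\medskip
\noindent{\bf Step 3: If $M_0=M$, then $M$ lies in a standard tube.}
Now $r$, $m$ and $\dim E$ are constant. Let $\gamma_x$ be the geodesic with initial velocity $\nu(x)$, and put $F(x)=\gamma_x(r)$ and $\xi(x)=\gamma_x'(r)$.

Take a principal vector $U$ in $\cH$ or in $\cJ$, with principal curvature $\lambda$. The Jacobi field $Y$ along $\gamma_x$ with $Y(0)=U$ and $Y'(0)=-\lambda U$ is a scalar multiple of the parallel transport of $U$. For $\epsilon=-1$ the scalar is $\cosh t-\lambda\sinh t$ on $\cH$ and $\cosh2t-\frac\lambda2\sinh2t$ on $\cJ$. For $\epsilon=1$ it is given by the same formulas with trigonometric functions. Therefore:
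\begin{itemize}
\item $Y(r)=0$ and $Y'(r)\neq0$ for the first and third columns of the table;
\item $Y(r)\neq0$ and $Y'(r)=0$ for the second and fourth columns.
\end{itemize}

So $F$ has constant rank. Locally its image is a submanifold $L$, whose tangent space is the parallel transport of $E\oplus\cJ'$. The vector $\xi(x)$ is normal to $L$, and the shape operator of $L$ in the direction $\xi(x)$ vanishes. The map $\xi$ is an immersion of $M$ into the unit normal bundle of $L$, which has the same dimension, so its image is open. Since the shape operator is linear in the normal vector, $L$ is totally geodesic.

It remains to identify $L$. Suppose first that $m=0$. Then $E$ is invariant under every $\phi_Z$. So $E$ is a quaternionic subspace if $\K=\HH$, and $E=0$ or $E=\cH$ if $\K=\OO$. Hence $L$ is open in some $\K P^k$ or $\K H^k$ with $0\leq k\leq n-1$.

Suppose now that $m>0$, so that $\dim E=p/2$. If $\K=\HH$, then $m=2$. Write $Z_i=J_i\nu$, with $\cJ'$ spanned by $Z_2$ and $Z_3$. The $2n$-dimensional space $E\oplus\cJ'$ is invariant under $J_1$ and orthogonal to its images under $J_2$ and $J_3$. Thus $L$ is open in $\C P^n$ or $\C H^n$.

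If $\K=\OO$, then $\dim L=4+m\geq6$. Moreover, $L$ is not contained in an octonionic line, because $E$ and $\cJ'$ are both non-zero. By Wolf \cite{W}, a proper complete totally geodesic submanifold of $\OO P^2$ either lies in a line or is $\R P^2$, $\C P^2$ or $\HH P^2$. By duality, the analogous statement holds in $\OO H^2$. So $L$ is open in $\HH P^2$ or $\HH H^2$.

The complete totally geodesic submanifold containing $L$ is locally independent of $x$, and hence the same for all $x\in M$. This proves (a).

\medskip
\noindent{\bf Step 4: If $M_0=\emptyset$, then $B=\pm2I$.}
In this case $\epsilon=-1$. At a given point, let $E_\pm=\ker(D\mp1)$. These spaces are not both zero. Applying \eqref{key2} to vectors of $E_+$ and of $E_-$, we see that
\[
\alpha_i\neq2\ \Longrightarrow\ \phi_iE_+\subset E_-,\qquad
\alpha_i\neq-2\ \Longrightarrow\ \phi_iE_-\subset E_+ .
\]
Suppose that $B$ is neither $2I$ nor $-2I$. Then each of the two inclusions holds for some index, so $\dim E_+=\dim E_->0$. For every index at least one of them holds, so every $\phi_i$ interchanges $E_+$ and $E_-$. Since $q$ is odd, the product $\phi_1\cdots\phi_q$ also interchanges them. This contradicts \eqref{clifford}.

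Hence $B=\pm2I$ at every point. The sign is constant by connectedness, and we choose $\nu$ so that $B=2I$.

\medskip
\noindent{\bf Step 5: If $B=2I$, then $M$ is an envelope of horospheres.}
The symmetric operator $A-A_0$ vanishes on $\cJ$, so it takes values in $\cH$. By \eqref{gauss} and \eqref{theta}, $dG$ takes horizontal values and has the same rank as $D-I$.

This rank is locally constant on an open dense subset of $M$. Fix a point of that subset and apply an isometry so that $G\neq\infty$ near it. On a suitable neighborhood $V$ of the point, $G$ is a submersion with connected fibers onto a submanifold $\Sigma\subset N$. This submanifold is horizontal.

Consider the function $x\mapsto b(x,G(x))$ on $V$. The gradient $\bar\nabla_xb=-\nu$ is normal to $M$, so the differential of this function is $d_yb\circ dG$. It vanishes along the fibers of $G$. Hence there is a smooth function $\rho$ on $\Sigma$ with
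\[
b(x,G(x))=\rho(G(x)).
\]
Differentiating this equality and using that $dG$ is onto, we find that $b(x,\cdot)|_\Sigma-\rho$ is critical at $G(x)$. Thus $(x,G(x))\in\cE(\Sigma,\rho)$.

Differentiating once more gives \eqref{dG} for all $U\in T_xM$. If $e$ lies in the kernel of $Q$, then $\theta e$ is orthogonal to $T_xM$. But $\theta e$ belongs to $T_xM$, so $e=0$. Therefore $(x,G(x))$ is regular. The map $x\mapsto(x,G(x))$ is an injective immersion between manifolds of the same dimension, so it identifies $V$ with an open set of regular points. This proves (b) and completes the proof. \qed

\medskip
Case (b) contains many complete hypersurfaces.

\begin{example}
\label{complete}
Let $1\leq k\leq n-1$ and $T=\R^k\subset\K^{n-1}$. Since $[T,T]=0$, the submanifold $\Sigma=T\times\{0\}$ is horizontal. For fixed $x$, the right-hand side of \eqref{Phi}, with $u=0$, is a proper function of $w\in T$ with positive definite Hessian. So $b(x,\cdot)|_\Sigma$ has exactly one critical point, which is a nondegenerate minimum. Consequently
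\[
t(x)=\min_{y\in\Sigma}b(x,y)
\]
is a smooth function on all of $\K H^n$, and its gradient has length one. Its level sets are complete embedded hypersurfaces. They are the envelopes with constant $\rho$, so they are curvature-adapted.

Their principal curvatures \eqref{pc} equal $-1$ at $\hat v=0$ and tend to $1$ as $|\hat v|\to\infty$. For instance, when $n=2$ there is only one of them, namely
\[
1-\frac{2\hat a}{\hat a+3|\hat v|^2}.
\]

Further complete examples depend on arbitrary functions. Let $\Sigma$ be any compact horizontal submanifold, such as the lift of a figure eight of zero signed area in a plane of $\fv$, and let $\rho$ be any smooth function on it. Replacing $\rho$ by $\rho-\Lambda$ multiplies $\hat a$ in \eqref{Q} by $e^{2\Lambda}$ and leaves the other terms unchanged. So for a large constant $\Lambda$, the form $Q$ is positive definite on the whole of $\cE(\Sigma,\rho-\Lambda)$. This envelope is closed in $\K H^n\times\Sigma$. It is therefore properly immersed, and in particular complete.
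\end{example}

\section{Curvature-adapted hypersurfaces with constant mean curvature}
We now impose one scalar equation on the principal curvatures. As in \cite{ABP}, we test it along the explicit curves that sweep out the hypersurface.

\begin{theorem}
\label{cmc}
Let $M$ be a connected curvature-adapted hypersurface of $\bar M$. Suppose that $H_j$ is constant for some $j$ with $1\leq j\leq\dim M$. Then $M$ is an open part of a standard tube or of a horosphere.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} we may assume that we are in case (b). Let $V$ be a neighborhood as in Step 5, and suppose that $k=\dim\Sigma\geq1$. Take $(x,y)\in V$, with coordinates $(\hat v,\hat z,\hat a)$, and a unit vector $\eta\in\fv$ orthogonal to $T_y\Sigma$. By \eqref{fiber}, the horocycle
\[
s\mapsto(\hat v+s\eta,\ \hat z+2s[\hat v,\eta],\ \hat a)
\]
lies in the envelope, over the same point $y$. It stays in $V$ for small $s$. By \eqref{Q}, along this horocycle
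\[
Q(s)=Q_0+sQ_1+s^2Q_2,\qquad Q_2(e,e)=2|e|^2+4|[e,\eta]|^2 .
\]

By Proposition~\ref{propenv}, the value of $H_j$ along the horocycle is a polynomial in the entries of $Q(s)^{-1}$, and hence a rational function of $s$. It is constant near $s=0$. So it takes the same value at every $s$ for which $Q(s)$ is invertible.

Since $Q_2$ is positive definite, all the eigenvalues of $Q(s)$ tend to $+\infty$ as $s\to\infty$. For large $s$, the $k$ principal curvatures \eqref{pc} therefore lie in $(0,1)$, and they tend to $1$. The other principal curvatures equal $1$ or $2$. Now $H_j$ is strictly increasing in each principal curvature when all of them are positive. So for large $s$ it is strictly smaller than its value on a horosphere, and it converges to that value. This is impossible for a constant function.

Hence $k=0$ for every such $V$. Then $dG$ vanishes on a dense subset of $M$, so $G$ is constant. The normal $\nu$ is thus minus the gradient of a fixed Busemann function, and $M$ lies in one of its level sets.
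\end{proof}

Since $\bar M$ is Einstein, the Gauss equation shows that the case $j=2$ is that of constant scalar curvature. The restriction to the quaternions and the octonions in Theorem~\ref{cmc} is essential.

\begin{example}
Consider the Veronese surface in $\C P^5$, where the ambient holomorphic curvature is $4$. Its shape operator in a unit normal direction has eigenvalues $\pm\lambda_1,\pm\lambda_2$ with $\lambda_1^2+\lambda_2^2=1$, and all such pairs occur. Put $t=\tan r$. Where it is immersed, the tube of radius $r$ is curvature-adapted. Its principal curvatures are $-2\cot2r$, then $-\cot r$ four times, and the four numbers $(t\pm\lambda_i)/(1\mp\lambda_it)$. These four numbers add up to
\[
-\frac4t+2\Big(t+\frac1t\Big)\Big(\frac1{1-t^2\lambda_1^2}+\frac1{1-t^2\lambda_2^2}\Big).
\]
For $t^2=2$ the last two fractions cancel. So the part of this tube where $\lambda_1^2\neq\lambda_2^2$ has constant mean curvature and non-constant principal curvatures.
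\end{example}

We finish with higher codimension. Following \cite{BV}, a submanifold $L$ is curvature-adapted if, for every normal vector $\xi$, the operator $R_\xi$ preserves $TL$ and commutes there with the shape operator $A_\xi$.

\begin{corollary}
\label{codim}
A connected curvature-adapted submanifold of $\bar M$ of codimension at least two is an open part of a focal submanifold of a standard tube. In $\HH H^n$ and $\OO H^2$ it is therefore an open part of one of the totally geodesic submanifolds of Example~\ref{tubes}.
\end{corollary}
\begin{proof}
The focal submanifolds of standard tubes are homogeneous, and hence analytic, so the statement is local. Let $M$ be a thin tube around a small ball in the submanifold $L$. It is connected, because the normal spheres are connected.

Along a normal geodesic $\exp(t\xi)$, the Jacobi fields tangent to the tubes have a basis consisting of scalar multiples of parallel eigenvectors of the Jacobi operator. So $M$ is curvature-adapted.

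Suppose that $M$ is as in case (b) of Theorem~\ref{main}. Then those Jacobi fields that are tangent to $\cJ$ are $e^{\pm2t}$ times parallel fields, with a sign that does not depend on $\xi$. They do not vanish at $t=0$. Hence the $4\epsilon$-eigenspace of $R_\xi$ is tangent to $L$, and $A_\xi=\mp2I$ on it. The eigenspace is the same for $\xi$ and for $-\xi$, while $A_{-\xi}=-A_\xi$. This is a contradiction.

So $M$ is an open part of a standard tube, and $L$ is the image of one of its focal maps. In the hyperbolic case, the table in Step 1 shows that the only focal distance is $r$. The focal submanifold is then the totally geodesic submanifold found in Step 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} L.J. Al\'{\i}as, A. Brasil Jr. and O. Perdomo, \emph{A characterization of quadric constant mean curvature hypersurfaces of spheres}, J. Geom. Anal. \textbf{18} (2008), 687--703.

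\bibitem{B} J. Berndt, \emph{Real hypersurfaces in quaternionic space forms}, J. Reine Angew. Math. \textbf{419} (1991), 9--26.

\bibitem{BB} J. Berndt and M. Br\"uck, \emph{Cohomogeneity one actions on hyperbolic spaces}, J. Reine Angew. Math. \textbf{541} (2001), 209--235.

\bibitem{BV} J. Berndt and L. Vanhecke, \emph{Curvature-adapted submanifolds}, Nihonkai Math. J. \textbf{3} (1992), 177--185.

\bibitem{CR} T.E. Cecil and P.J. Ryan, \emph{Geometry of hypersurfaces}, Springer, New York, 2015.

\bibitem{CDKR} M. Cowling, A. Dooley, A. Kor\'anyi and F. Ricci, \emph{An approach to symmetric spaces of rank one via groups of Heisenberg type}, J. Geom. Anal. \textbf{8} (1998), 199--237.

\bibitem{DA} J.E. D'Atri, \emph{Certain isoparametric families of hypersurfaces in symmetric spaces}, J. Differential Geom. \textbf{14} (1979), 21--40.

\bibitem{DMR} M. Dom\'{\i}nguez-V\'azquez, R.A.E. Mendes and M. Radeschi, \emph{Polar foliations on the Cayley plane}, arXiv:2611.11638.

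\bibitem{E} C.L. Epstein, \emph{Envelopes of horospheres and Weingarten surfaces in hyperbolic $3$-space}, preprint, Princeton University, 1984.

\bibitem{IR} T.A. Ivey and P.J. Ryan, \emph{Hopf hypersurfaces of small Hopf principal curvature in $\C H^2$}, Geom. Dedicata \textbf{141} (2009), 147--161.

\bibitem{Iw} K. Iwata, \emph{Compact transformation groups on rational cohomology Cayley projective planes}, T\^ohoku Math. J. \textbf{33} (1981), 429--442.

\bibitem{M} T. Murphy, \emph{Curvature-adapted submanifolds of symmetric spaces}, Indiana Univ. Math. J. \textbf{61} (2012), 831--847.

\bibitem{W} J.A. Wolf, \emph{Elliptic spaces in Grassmann manifolds}, Illinois J. Math. \textbf{7} (1963), 447--462.

\end{thebibliography}

\end{document}
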